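\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\allowdisplaybreaks
\newcommand{\un}{{\bf 1}}
\newcommand{\bE}{{\bf E}}
\newcommand{\bP}{{\bf P}}
\newcommand{\bN}{{\bf N}}
\newcommand{\mm}{{\bf m}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\noi}{\noindent}
\newcommand{\cqfd}{\hfill$\blacksquare$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{{\bf FOLDING THE BROWNIAN TREE ONTO A SQUARE}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Brownian Continuum Random Tree is a random measured metric space of dimension two, all of whose Lipschitz images in the plane have zero area. We determine how close to Lipschitz a map from this tree onto the unit square can be. Among maps that send the mass measure to Lebesgue measure, the best modulus of continuity is of order $r\sqrt{\log 1/r}$. Among maps that are only required to be onto, it is of order $r\sqrt{\log\log 1/r}$. Thus, in both problems, balls of exceptional mass are the only obstruction up to constant factors. We also show that a uniform binary tree with $N^2$ vertices can be placed bijectively on the $N\times N$ grid with all edges of length $O(\sqrt{\log N})$, and that this order is optimal.
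\end{abstract}

\section{Introduction}

The Brownian tree, or Continuum Random Tree, was introduced by Aldous \cite{Al1,Al3} as the scaling limit of critical Galton-Watson trees with finite variance. It is the case $\gamma=2$ of the $\gamma$-stable trees, $\gamma\in(1,2]$ (see Le Gall and Le Jan \cite{LGLJ} and Duquesne and Le Gall \cite{DLG05}). It has the same Hausdorff dimension as a square. We ask how far this coincidence goes: can the tree be laid on a square so that its mass is spread evenly, while distances are hardly stretched?

We first fix notation. Let $(H_t)_{0\le t\le1}$ be $\sqrt2$ times a normalised Brownian excursion and set $d(s,t)=H_s+H_t-2\min_{[s\wedge t,s\vee t]}H$. Identifying points at distance zero yields a compact $\bR$-tree $(\cT,d)$, the {\it Brownian tree}. Its {\it root} $\rho$ is the class of $0$, and its {\it mass measure} $\mm$ is the image of Lebesgue measure on $[0,1]$. We write $B(\sigma,r)$ for open balls in $\cT$ and $|A|$ for the area of a planar set $A$. The {\it modulus of continuity} of a map $F$ from $\cT$ to a Euclidean space is
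$$\omega_F(r)=\sup\big\{|F(\sigma)-F(\sigma')|\;:\;d(\sigma,\sigma')\le r\big\}.$$

The mass of a ball of radius $r$ is roughly $r^2$, and the corrections are known. Duquesne and Le Gall \cite{DLG06} proved that $\mm$ is a multiple of the Hausdorff measure with gauge $r^2\log\log1/r$. In particular, every Lipschitz image of $\cT$ in the plane has zero area. Duquesne and Wang (Theorems 1.2 and 1.4 in \cite{DW}) found the order of the extreme balls: there are constants $c,C\in(0,\infty)$ such that a.s., for all sufficiently small $r$,
\begin{align}
\frac{c\,r^2}{\log1/r}&\;\le\;\inf_{\sigma\in\cT}\mm\big(B(\sigma,r)\big)\;\le\;\frac{C\,r^2}{\log 1/r}\,,\label{thin}\\
c\,r^2\log1/r&\;\le\;\sup_{\sigma\in\cT}\mm\big(B(\sigma,r)\big)\;\le\;C\,r^2\log1/r\,.\label{thick}
\end{align}
A map that turns mass into area has to stretch the heaviest balls by a factor of order $\sqrt{\log1/r}$. Our main result is that this amount of stretching is enough.

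\begin{theorem}\label{main}
There exist deterministic constants $c,C\in(0,\infty)$ such that the following holds a.s.
\begin{itemize}
\item[(i)] There is a continuous map $F:\cT\to[0,1]^2$ that sends $\mm$ to Lebesgue measure on $[0,1]^2$ and satisfies
$$\limsup_{r\to0}\frac{\omega_F(r)}{r\sqrt{\log1/r}}\le C .$$
\item[(ii)] Every continuous map $F:\cT\to[0,1]^2$ that sends $\mm$ to Lebesgue measure satisfies
$$\liminf_{r\to0}\frac{\omega_F(r)}{r\sqrt{\log1/r}}\ge c .$$
\end{itemize}
\end{theorem}

If we only want to cover the square, some mass may be wasted. The answer is then given by the Hausdorff gauge.

\begin{theorem}\label{onto}
There exists a deterministic constant $c\in(0,\infty)$ such that the following holds a.s.
\begin{itemize}
\item[(i)] There is a continuous map $F$ from $\cT$ onto $[0,1]^2$ such that
$$\limsup_{r\to0}\frac{\omega_F(r)}{r\sqrt{\log\log1/r}}<\infty .$$
\item[(ii)] Every continuous map $F:\cT\to\bR^2$ satisfies
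$$\liminf_{r\to0}\frac{\omega_F(r)}{r\sqrt{\log\log1/r}}\ge c\,|F(\cT)|^{1/2}.$$
\end{itemize}
\end{theorem}

The closest earlier results are deterministic. Keleti, M\'ath\'e and Zindulka \cite{KMZ} proved that a compact metric space of Hausdorff dimension strictly larger than $p$ has a Lipschitz map onto $[0,1]^p$. In the critical dimension, Zindulka \cite{Zi} gave general conditions for the existence of a surjection that is H\"older of every exponent smaller than $1$. Both proofs pass through ultrametric spaces, and they do not provide the maps of Theorems \ref{main} and \ref{onto}. For the Brownian tree itself, Troscheit \cite{Tr} showed that there is no quasisymmetric embedding in a Euclidean space, and Miller and Tian \cite{MT} showed that the conformal dimension is one. The mating of trees of Duplantier, Miller and Sheffield \cite{DMS} yields natural space-filling pictures of Brownian trees, in which the mass measure becomes a Liouville measure, singular with respect to area.

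The same construction applies to finite trees. Let $T_n$ be uniform among the rooted binary trees with $n$ vertices, where each vertex may have a left child and may have a right child. The {\it dilation} of a map from $T_n$ to $\bZ^2$ is the largest distance between the images of two adjacent vertices.

\begin{theorem}\label{grid}
There exist $c,C\in(0,\infty)$ such that the following holds with probability tending to $1$ as $N\to\infty$. There is a bijection from $T_{N^2}$ to $\{1,\ldots,N\}^2$ with dilation at most $C\sqrt{\log N}$, and every injection from $T_{N^2}$ to $\bZ^2$ has dilation at least $c\sqrt{\log N}$.
\end{theorem}

For comparison, the complete binary tree of the same size needs a dilation of order $N/\log N$ (see Heckmann, Klasing, Monien and Unger \cite{HKMU}). Matching $N^2$ independent uniform points of $[0,N]^2$ to the grid needs displacements of order $(\log N)^{3/4}$ (Leighton and Shor \cite{LS}). We refer to \cite{ADILS} for the related problem of spanning trees in random geometric graphs.

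Among stable trees, only the Brownian one makes the measure-preserving problem delicate. When $\gamma<2$, the heaviest balls surround the branching points of infinite degree, and the answer follows quickly from known results.

\begin{proposition}\label{stable}
Let $\gamma\in(1,2)$ and let $p\ge1$ be an integer. A.s., there is a $1/p$-H\"older map from the normalised $\gamma$-stable tree to $[0,1]^p$ that sends the mass measure to Lebesgue measure. Every continuous map $F$ with the latter property satisfies $\liminf_{r\to0}r^{-1/p}\omega_F(r)>0$.
\end{proposition}

Let us describe the construction. We build the map scale by scale, starting from the root. At scale $s$, the part of the tree that is not yet placed consists of subtrees of mass at most $s^2/L$, where $L$ is of order $\log1/s$ or $\log\log1/s$. The largest of them are moved by drawing their main branches at a speed of order $\sqrt L$. A branch that has been drawn is never moved again, so the speeds used at different scales do not add up. Two difficulties remain.
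\begin{itemize}
\item Random placement produces, at each scale, relative errors of variance about $1/L$ in the density, and these variances are not summable. We therefore record the error as a flow between adjacent squares, and we choose the laws of the next moves so as to cancel it exactly in expectation.
\item This correction needs enough movable mass in every square, whereas very small subtrees stay attached to the branches drawn earlier. We must therefore show that the branches of all previous scales do not pile up. This is Lemma \ref{length}.
\end{itemize}
Correcting discrepancies along nested squares goes back to Ajtai, Koml\'os and Tusn\'ady \cite{AKT}. The encoding of short transports by bounded flows is also classical (see Sodin and Tsirelson \cite{ST}). We do not identify the optimal constants. Our proofs use the branching property, and we make no claim about deterministic trees that merely satisfy (\ref{thick}).

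\medskip

Section \ref{prelim} contains an estimate on balls, the decomposition of the tree along heavy spines, and the construction of the maps. Section \ref{tails} bounds the probability that the construction fails in a given square. The results stated above are proved in Section \ref{proofs}.

\section{Preliminaries and basic results.}\label{prelim}

\subsection{Balls around a typical point.}

In this subsection and in the proof of Theorem \ref{onto} (ii), we work under the excursion measure $\bN$ of the Brownian height process, normalised as in \cite{DW}. The total mass is then a variable $\zeta$, and the tree of the introduction corresponds to $\bN(\,\cdot\,|\,\zeta=1)$. We set $r_j=2^{-j}$ and
$$E_n=\Big\{\sigma\in\cT\;:\;d(\rho,\sigma)\ge r_n\ \text{ and }\ \mm\big(B(\sigma,r_j)\big)\le\frac{r_j^2\log n}{2\pi^2}\ \text{ for all }n\le j\le2n\Big\}.$$

\begin{lemma}\label{En}
$\bN$-a.e., $\mm(E_n)\le n^{-2}$ for all sufficiently large $n$.
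\end{lemma}
\noi{\bf Proof:} we use the spinal decomposition in the form given in Section 2.1 of \cite{DW}, and Lemmas 2.2 and 3.4 there. They state the following. Under $\bN(d\cT)\,\mm(d\sigma)$, the height $d(\rho,\sigma)$ is distributed according to Lebesgue measure. Given a height at least $r_n$, the masses $\mm(B(\sigma,r_j))$, $j\ge n$, are bounded below by independent variables distributed as $(r_j/2)^2M_*$, where
$$\bP(M_*\ge y)\sim4y\,e^{-\pi^2y/4}\qquad\text{as }y\to\infty .$$
For large $n$, we thus have $\bP(M_*>2\pi^{-2}\log n)\ge n^{-1/2}$, and so
$$\bN\big(\mm(E_n\cap B(\rho,R))\big)\le R\,(1-n^{-1/2})^n\le R\,e^{-\sqrt n},\qquad R>0.$$
Hence $\sum_n n^2\,\mm(E_n\cap B(\rho,R))$ is finite $\bN$-a.e. Since $\cT$ is bounded, the lemma follows. \cqfd

\subsection{Decomposition along heavy spines.}\label{shoots}

Start from the root of $\cT$ and, at each branching point, enter the subtree of larger mass. This defines a geodesic segment, the {\it spine} of $\cT$. The closures of the connected components of its complement are the {\it children} of $\cT$, each rooted at its point of attachment. We repeat the operation in each child, and so on. The subtrees obtained, including $\cT$, are called {\it shoots}. A shoot $a$ has a root $\rho_a$, a mass $m_a$, a height $\Gamma_a=\max_{\sigma\in a}d(\rho_a,\sigma)$ and a spine $I_a$. We denote by $\ell$ the length measure on the spines. This is the heavy path decomposition of computer science; for continuum trees it amounts to following the locally largest fragment (see Bertoin, Curien and Riera \cite{BCR}).

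To treat $\cT$ and $T_n$ together, we list the only properties that the construction uses. They involve two constants $\kappa\ge1$ and $\delta\ge0$, a measure $\Pi$ on $(0,1]$, and laws $\bP_m$ of shoots of mass $m$. The whole tree has law $\bP_1$.

\begin{description}
\item[(H1)] The children of a shoot $a$ have mass at most $m_a/2$. On the spines, $\mm=\delta\ell$.
\item[(H2)] Under $\bP_m$, given the length of the spine and the positions and masses of the children, the children are independent, and a child of mass $y$ has law $\bP_y$.
\item[(H3)] For all $w\in(0,1]$, we have $\Pi((w,1])\le\kappa/\sqrt w$ and $\int_{(0,w]}y\,\Pi(dy)\le\kappa\sqrt w$. Moreover, let $g\ge0$ be bounded and measurable, with $\sup_t\int g(t,y)\Pi(dy)<\infty$. If $a$ has law $\bP_m$, then, summing over the children $a'$ of $a$,
$$\bE_m\Big[\exp\Big(\sum_{a'}g\big(d(\rho_a,\rho_{a'}),m_{a'}\big)-\int_0^{\ell(I_a)}\!\!dt\int\big(e^{g(t,y)}-1\big)\Pi(dy)\Big)\Big]\le1 .$$
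\item[(H4)] For all $x\ge0$, $\bP_m(\Gamma_a>x\sqrt m)\le\kappa\,e^{-x^2/\kappa}$.
\end{description}

We turn $T_n$ into a measured $\bR$-tree $\cT_n$ as follows. Each vertex $v$ is replaced by a segment of length $n^{-1/2}$ that carries a uniform mass $1/n$. The segment of the child of $v$ with more descendants (the left one in case of a tie) is glued at the far end of the segment of $v$. The segment of the other child, if there is one, is glued at an independent uniform point of the segment of $v$. The spines are obtained by following the children of the first kind.

\begin{lemma}\label{hyp}
There is a constant $\kappa$ such that $\cT$ satisfies {\rm(H1)--(H4)} with $\delta=0$, and every $\cT_n$ satisfies {\rm(H1)--(H4)} with $\delta=n^{-1/2}$.
\end{lemma}
\noi{\bf Proof:} (H1) is clear in both cases. For the inequality in (H3), it is enough to show that, as we move along the spine, children with mass in $dy$ appear at a rate at most $\Pi(dy)$. Indeed, with the true rate in place of $\Pi$, the exponential is the terminal value of a nonnegative local martingale started at $1$.

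Consider $\cT$, and let $\bP_m$ be the law of $(\cT,\sqrt m\,d,m\,\mm)$. The Brownian tree is the tree of a binary self-similar fragmentation with index $-1/2$, no erosion, and dislocation measure proportional to $(x(1-x))^{-3/2}dx$ (Bertoin \cite{Be}; see Example 3.6 in \cite{BCR} for the description along the locally largest fragment). This gives (H2). It also shows that, when the mass above the current point of the spine is $X$, children appear at rate
$$c_0\,X^{3/2}\,y^{-3/2}(X-y)^{-3/2}\,\un_{\{y<X/2\}}\,dy\;\le\;2^{3/2}c_0\,y^{-3/2}dy=:\Pi(dy),$$
where $c_0$ is a numerical constant. This gives (H3). Finally, (H4) is the Gaussian tail of the maximum of a normalised Brownian excursion.

Consider next $\cT_n$. Given their sizes, the two subtrees of the root of a uniform binary tree are independent and uniform, which gives (H2). Suppose that the subtree of a vertex $v$ has $p$ vertices, and let $\alpha_p(i)$ be the probability that the smaller of the two subtrees of $v$ has $i$ vertices. In terms of Catalan numbers,
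$$\alpha_p(i)\le\frac{2\,{\rm Cat}_i\,{\rm Cat}_{p-1-i}}{{\rm Cat}_p}\le c_1\,i^{-3/2},\qquad1\le i\le\frac{p-1}2,$$
for a numerical constant $c_1$. Also $\alpha_1(0)=1$, and $\alpha_p(0)=2{\rm Cat}_{p-1}/{\rm Cat}_p\ge1/2$ for $p\ge2$. Since the gluing point is uniform, a child of mass $i/n$ appears along the segment of $v$ at a rate at most $2\sqrt n\,\alpha_p(i)$. So (H3) holds with $\Pi(\{i/n\})=2c_1\sqrt n\,i^{-3/2}$, $1\le i\le n$. Finally, (H4) follows from the result of Addario-Berry, Devroye and Janson \cite{ADJ} that the height of $T_p$ exceeds $h$ with probability at most $Ce^{-ch^2/p}$, uniformly in $p$ and $h$. \cqfd

Until the end of Section \ref{tails}, $\cT$ is any tree that satisfies (H1)--(H4). To {\it explore} a shoot is to reveal the length of its spine and the positions and masses of its children. We explore shoots one at a time, each after its parent, and between two steps we may draw auxiliary variables whose laws depend on what is already known. By (H2), the shoots that are discovered but not yet explored remain conditionally independent, with laws $\bP_{m_a}$.

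For $w>0$, let $S(w)$ be the union of the spines of the shoots of mass larger than $w$.

\begin{lemma}\label{count}
Under $\bP_m$, the set $S(w)$ consists of at most $2m/w$ spines. There is a constant $C_0$, depending only on $\kappa$, such that $\bE_m[\ell(S(w))]\le C_0\,m/\sqrt w$. Moreover,
\begin{equation}\label{init}
\lim_{w\to0}\bP_1\big(\ell(S(w))>2C_0/\sqrt w\big)=0,
\end{equation}
at a rate that depends only on $\kappa$.
\end{lemma}
\noi{\bf Proof:} by (H1), none of the shoots with mass in $(x,2x]$ contains another. Their masses therefore sum to at most $m$, and there are at most $m/x$ of them. Summing over $x=2^iw$, $i\ge0$, gives the first claim, as well as
$$\sum_{m_a>w}\sqrt{m_a}\le\frac{5m}{\sqrt w}\qquad\text{and, if $w<m$,}\qquad\sum_{m_a>w}m_a\le m\big(1+\log_2(m/w)\big).$$
By (H4), just before $a$ is explored, $\ell(I_a)$ has conditional mean at most $C\sqrt{m_a}$ and conditional variance at most $Cm_a$, where $C$ depends only on $\kappa$. Thus $\ell(S(w))$ is the sum of a term bounded by $5Cm/\sqrt w$ and of a centred martingale term with variance at most $Cm(1+\log_2(m/w))$. We take $C_0=5C$ and apply Chebyshev's inequality. \cqfd

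\begin{lemma}\label{expo}
Explore a bounded number of shoots.
\begin{itemize}
\item[(i)] For each explored shoot $a$, let $g_a$ be a function as in {\rm(H3)}, chosen before $a$ is explored. Set
$$\Sigma=\sum_a\sum_{a'\text{ child of }a}g_a\big(d(\rho_a,\rho_{a'}),m_{a'}\big),\qquad\Sigma'=\sum_a\int_0^{\ell(I_a)}\!\!dt\int\big(e^{g_a(t,y)}-1\big)\Pi(dy).$$
Then $\bP(\Sigma>\Sigma'+x)\le e^{-x}$ for all $x\ge0$.
\item[(ii)] On each explored spine $I_a$, select the points whose distance to $\rho_a$ lies in a Borel set chosen before $a$ is explored. Let $D$ be the set of selected points, and let $Y$ be the total mass of the children of mass at most $w$ that are rooted at these points. Then
$$\bP\big(Y>2\kappa\sqrt w\,\ell(D)+xw\big)\le e^{-x}\qquad\text{and}\qquad\bE[Y]\le2\kappa\sqrt w\;\bE[\ell(D)].$$
\end{itemize}
\end{lemma}
\noi{\bf Proof:} applying (H3) at each step gives $\bE[e^{\Sigma-\Sigma'}]\le1$, and (i) follows from Markov's inequality. For (ii), take $g_a(t,y)=(y/w)\un_{\{y\le w\}}$ at the selected distances $t$, and $g_a=0$ elsewhere. Then $\Sigma=Y/w$. Since $e^z-1\le2z$ on $[0,1]$, we have $\Sigma'\le2\kappa\,\ell(D)/\sqrt w$. The first bound follows from (i) and the second from Jensen's inequality. \cqfd

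\subsection{Construction of the maps.}\label{constr}

\paragraph{Parameters.}
We set $\Lambda=8C_0+14$ and fix an integer $M\ge4(2\kappa+1)\Lambda$. Let $K\ge16M^2$ be a constant, to be chosen in Section \ref{tails} in terms of $\kappa$ only. Let $(L_k)_{k\ge0}$ be a non-decreasing sequence such that
\begin{equation}\label{Lk}
L_0\ge2\qquad\text{and}\qquad L_j\le(1+j-i)\,L_i,\quad0\le i\le j .
\end{equation}
The side length, tree length, mass and speed at level $k$ are
$$s_k=M^{-k},\qquad u_k=\frac{s_k}{\sqrt{L_k}},\qquad w_k=u_k^2,\qquad V_k=K\sqrt{L_k}=\frac{Ks_k}{u_k}.$$
Note that $M\le u_k/u_{k+1}\le\sqrt2\,M$.

Let $\cD_k$ be the partition of $[0,1)^2$ into half-open squares of side $s_k$. Two of them are {\it neighbours}, written $Q\sim Q'$, if they share a side. The union of $Q$ and its neighbours is denoted by $Q^+$. The {\it subsquares} of $Q\in\cD_k$ are the squares of $\cD_{k+1}$ that it contains. A {\it flow} on $\cD_k$ is an antisymmetric function $J$ on the ordered pairs of neighbours, and we set $\dv J(Q)=\sum_{Q'\sim Q}J(Q,Q')$.

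We write $S_k=S(w_k)$. By (H1) and Lemma \ref{count}, this is a finite subtree that contains $\rho$. The closures of the components of $\cT\backslash S_k$ are shoots of mass at most $w_k$, which we call the {\it buds} of level $k$. Let $\cB_k$ be the set of buds of level $k$ with mass larger than $w_{k+1}$. Then $S_{k+1}$ is obtained by adding to $S_k$ the trees $S_{k+1}\cap b$, $b\in\cB_k$. By Lemma \ref{count},
\begin{equation}\label{nspines}
\text{for each $b\in\cB_k$, the tree $S_{k+1}\cap b$ consists of at most $4M^2$ spines.}
\end{equation}

We now define by induction a map $F_k:\cT\to[0,1]^2$, constant on each bud of level $k$, and a flow $J_k$ on $\cD_k$. The sigma-field $\cF_k$ is generated by the exploration of the shoots of mass larger than $w_k$ and by the auxiliary variables used to define $F_0,\ldots,F_k$. Given $\cF_k$, the buds $b$ of level $k$ are independent, with laws $\bP_{m_b}$.

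\paragraph{The first step.}
Consider the zigzag line through the points $(0,0)$, $(1,1/M)$, $(0,2/M)$, $(1,3/M),\ldots$, stopped at height $1$. Let $\xi(t)$, $t\ge0$, start at $(0,0)$ and run back and forth along this line at speed $V_0$. We set $F_0(\sigma)=\xi(d(\rho,\sigma))$ for $\sigma\in S_0$, we extend $F_0$ by a constant on each bud, and we set $J_0=0$.

\paragraph{The laws of the destinations.}
Suppose that $F_k$ and $J_k$ are defined. For $b\in\cB_k$, let $z_b$ be the value of $F_k$ on $b$. Let $\nu_k$ be the image of $\mm$ under $F_k$, and write
$$\nu_k=\pi_k+\sum_{b\in\cB_k}m_b\,\delta_{z_b}.$$
The measure $\pi_k$ is the {\it idle mass}, which does not move at this step. For $Q\in\cD_k$, let $\cB_k(Q)=\{b\in\cB_k:z_b\in Q\}$ and $W(Q)=\sum_{b\in\cB_k(Q)}m_b$. We say that $Q$ is {\it balanced} if
\begin{align}
&\nu_k(Q)-|Q|=\dv J_k(Q)\quad\text{and}\quad|J_k(Q,Q')|\le|Q|/10\ \text{ for all }Q'\sim Q,\label{bal1}\\
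&\pi_k(q)\le|q|/2\ \text{ for every subsquare $q$ of $Q$}.\label{bal2}
\end{align}
Let $v(A)=|A|-\pi_k(A)$ be the room left in a set $A$. If $Q$ is balanced, then $W(Q)=v(Q)+\dv J_k(Q)$. We then set $t(Q,Q')=\max(J_k(Q,Q'),0)$ for $Q'\sim Q$, and
\begin{equation}\label{stay}
t(Q,Q)=W(Q)-\sum_{Q'\sim Q}\max\big(J_k(Q,Q'),0\big)=v(Q)-\sum_{Q'\sim Q}\max\big(J_k(Q',Q),0\big).
\end{equation}
The second expression shows that $t(Q,Q)\ge|Q|/10$.

We define a probability $p_Q$ on the squares of $\cD_{k+1}$ contained in $Q^+$. If $Q$ and all its neighbours are balanced, we set
$$p_Q(q)=\frac{t(Q,Q')}{W(Q)}\cdot\frac{v(q)}{v(Q')}\,,\qquad\text{for $q$ a subsquare of $Q'$, where $Q'=Q$ or $Q'\sim Q$}.$$
Otherwise, $p_Q$ is uniform on the subsquares of $Q$. In both cases,
\begin{equation}\label{dens}
p_Q(q)\le2|q|/s_k^2 .
\end{equation}
Suppose that all the squares of $\cD_k$ in the $5\times5$ block centred at $Q'$ are balanced. Then (\ref{stay}) gives $\sum_Qt(Q,Q')=v(Q')$, and therefore
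\begin{equation}\label{plan}
\sum_{Q\in\cD_k}W(Q)\,p_Q(q)=|q|-\pi_k(q)\qquad\text{for every subsquare $q$ of $Q'$}.
\end{equation}

\paragraph{The next map.}
For each $Q\in\cD_k$ and each $b\in\cB_k(Q)$, we draw a square $q_b$ with law $p_Q$, and then a uniform point $y_b$ in $q_b$. Given $\cF_k$, these draws are independent of each other and of the buds. Let $\xi_b(t)$, $t\ge0$, be the following path, run at speed $V_k$. It first goes straight from $z_b$ to $y_b$ (the {\it approach}). It then moves horizontally back and forth between the two vertical sides of $q_b$ (the {\it oscillation}). We set
$$F_{k+1}(\sigma)=\xi_b\big(d(\rho_b,\sigma)\big),\qquad\sigma\in S_{k+1}\cap b,\quad b\in\cB_k .$$
We set $F_{k+1}=F_k$ on $S_k$, and we extend $F_{k+1}$ by a constant on each bud of level $k+1$.

The image of a spine, as a function of the distance to its root, is thus known before the spine is explored, so Lemma \ref{expo} applies to functions of this image. In particular, a.s.\ no bud is rooted at one of the isolated times at which a path turns on the side of a square, and we disregard these times.

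The map $F_k$ is $V_k$-Lipschitz, because this holds on $S_k$ and the projection onto $S_k$ is $1$-Lipschitz. The path $\xi_b$ stays in two adjacent squares of $\cD_k$, so $|F_{k+1}-F_k|\le3s_k$. Consequently, $F_k$ converges uniformly to a map $F:\cT\to[0,1]^2$, with $|F-F_k|\le4s_k$. Hence
\begin{equation}\label{modulus}
\omega_F(r)\le\big(K\sqrt{L_k}+8\big)\,r\qquad\text{whenever }s_k\le r .
\end{equation}

\paragraph{The next flow.}
For each $Q\in\cD_k$, fix a subsquare $o_Q$. For each $q\in\cD_{k+1}$ contained in $Q^+$, fix a self-avoiding chain of neighbours in $Q^+$ that leads from $q$ to $o_Q$. Let $\theta_{Q,q}$ be the unit flow along this chain, so that $|\theta_{Q,q}|\le1$ and $\dv\theta_{Q,q}=\un_{\{q\}}-\un_{\{o_Q\}}$. Let $\nu^b$ be the image under $F_{k+1}$ of the restriction of $\mm$ to $b$. We set
\begin{equation}\label{Jdef}
J_{k+1}=\sum_{Q\in\cD_k}\;\sum_{b\in\cB_k(Q)}\;\sum_{q\subset Q^+}\big(\nu^b(q)-m_b\,p_Q(q)\big)\,\theta_{Q,q}.
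\end{equation}
For each $b$, the coefficients sum to zero over $q$. Since $\nu_{k+1}=\pi_k+\sum_b\nu^b$, we get
\begin{equation}\label{divJ}
\dv J_{k+1}(q)=\nu_{k+1}(q)-\pi_k(q)-\sum_{Q\in\cD_k}W(Q)\,p_Q(q),\qquad q\in\cD_{k+1}.
\end{equation}

\section{Tail estimates.}\label{tails}

Let $\ell_j$ be the image under $F_j$ of the length measure on $S_j$. Note that $\ell_i\le\ell_j$ for $i\le j$. We say that $Q\in\cD_j$ is {\it good} if it is balanced and if
\begin{equation}\label{good}
\ell_j(q)\le\Lambda\,|q|/u_j\qquad\text{for every subsquare $q$ of $Q$}.
\end{equation}
This event belongs to $\cF_j$. For $i\le j$, let $Q_i$ be the square of $\cD_i$ that contains $Q$. We set $\Omega_0=\{\ell(S_0)\le2C_0/u_0\}$ and
$$G(Q)=\Omega_0\cap\bigcap_{i<j}\big\{\text{all the squares of $\cD_i$ in the $5\times5$ block centred at $Q_i$ are good}\big\}.$$
We call $Q$ a {\it defect} if $G(Q)$ holds and $Q$ is not good. This section proves the following bound.

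\begin{proposition}\label{key}
There are constants $K,c_*,C_*\in(0,\infty)$, depending only on $\kappa$, with the following property. For every sequence that satisfies (\ref{Lk}), every $j\ge0$ such that $u_{j+1}\ge\delta$, and every $Q\in\cD_j$,
$$\bP(Q\text{ is a defect})\le C_*\,e^{-c_*L_j}.$$
\end{proposition}

We fix such $j$ and $Q$. In this section, $c$ and $C$ denote positive constants that may change from line to line. They depend only on $\kappa$ and $M$, and in particular not on $K$.

\subsection{Tail of the flow.}

\begin{lemma}\label{flow}
If $K$ is large enough, the probability that $G(Q)$ holds and that $Q$ fails to satisfy (\ref{bal1}) is at most $8e^{-cL_j}$.
\end{lemma}
\noi{\bf Proof:} there is nothing to prove if $j=0$, so we write $j=k+1$. We condition on $\cF_k$ and argue on $G(Q)$, which belongs to $\cF_k$. The identity in (\ref{bal1}) follows from (\ref{plan}) and (\ref{divJ}).

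Fix $Q'\sim Q$. By (\ref{Jdef}), $J_j(Q,Q')=\sum_bX_b$, where $X_b$ is the contribution of $b$. The $X_b$ are conditionally independent and $|X_b|\le2m_b$. Only the buds with $z_b\in Q_k^+$ contribute. By (\ref{bal1}) at level $k$, their total mass is at most $5\cdot\frac{14}{10}s_k^2=7s_k^2$.

If $\nu^b$ were carried by $q_b$, then $X_b$ would be centred. Hence
$$\big|\bE[X_b\,|\,\cF_k]\big|\le2\,\bE\big[m_b-\nu^b(q_b)\,\big|\,\cF_k\big].$$
The approach of $\xi_b$ lasts at most $3s_k/V_k=3u_k/K$. Let $D$ be the set of points of $S_{k+1}\cap b$ within this distance of $\rho_b$. By (\ref{nspines}), $\ell(D)\le12M^2u_k/K$. The mass of $b$ that is not sent to $q_b$ lies on $D$ or in buds of level $k+1$ rooted on $D$. By Lemma \ref{expo} (ii), and since $\delta\le u_{k+1}$ and $m_b>u_{k+1}^2$,
$$\bE\big[m_b-\nu^b(q_b)\,\big|\,\cF_k\big]\le(2\kappa+1)\,u_{k+1}\,\frac{12M^2u_k}{K}\le\frac{C\,m_b}K .$$
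For $K$ large enough, the conditional mean of $J_j(Q,Q')$ is therefore at most $s_j^2/20$ in absolute value.

Next, $\sum_bm_b^2\le7s_k^2w_k\le Cs_j^4/L_j$. By Hoeffding's inequality, $J_j(Q,Q')$ deviates from its conditional mean by more than $s_j^2/20$ with probability at most $2e^{-cL_j}$. We sum over the neighbours $Q'$, of which there are at most four. \cqfd

\subsection{Tail of the length drawn in a square.}

\begin{lemma}\label{length}
If $K$ is large enough, then for every subsquare $q$ of $Q$,
$$\bP\big(G(Q)\cap\{\ell_j(q)>\Lambda|q|/u_j\}\big)\le3e^{-cL_j}.$$
\end{lemma}
\noi{\bf Proof:} we set
$$U=\frac{|q|}{u_j}=\frac{L_ju_j}{M^2}=\frac{s_{j+1}\sqrt{L_j}}M,\qquad\beta_i=\sqrt{\frac{L_j}{L_i}}=M^{-(j-i)}\,\frac{u_i}{u_j}\,,\quad i<j.$$
By (\ref{Lk}), $\beta_i^2\le1+j-i$. For $b\in\cB_i$, let $A_b$ and $O_b$ be the lengths of the parts of $S_{i+1}\cap b$ that are sent into $q$ during the approach and during the oscillation of $\xi_b$, respectively. Then
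\begin{equation}\label{split}
\ell_j(q)=\ell_0(q)+\sum_{i<j}\sum_{b\in\cB_i}O_b+\sum_{i<j}\sum_{b\in\cB_i}A_b .
\end{equation}

We use the following remark twice. For $i<j$ and $b\in\cB_i$, let $X_b$ be a function of the bud $b$, of the path $\xi_b$ and of $\cF_i$. Let $Y_b$ be $\cF_i$-measurable, with $\bE[e^{X_b}\,|\,\cF_i]\le e^{Y_b}$. Conditional independence and successive conditioning give $\bE[\exp\sum_{i,b}(X_b-Y_b)]\le1$. Hence
\begin{equation}\label{chern}
\bP\Big(\sum_{i,b}X_b>\sum_{i,b}Y_b+x\Big)\le e^{-x},\qquad x\ge0 .
\end{equation}

\noi{\bf The first step.} The zigzag line has length between $M$ and $2M$, and it meets $q$ in a set of length at most $2s_{j+1}$. One passage along it takes a time at most $2M/V_0\le u_0/2$. In a time interval of length $t$, the path $\xi$ therefore spends a time at most $(t+u_0)\,2s_{j+1}/M$ in $q$. Each spine corresponds to a time interval of the same length as the spine, and $S_0$ has at most $2/u_0^2$ spines. On $\Omega_0$, we get
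\begin{equation}\label{part0}
\ell_0(q)\le\frac{2C_0+2}{u_0}\cdot\frac{2s_{j+1}}M\le(4C_0+4)\,U .
\end{equation}

\noi{\bf The oscillations.} Let $i<j$ and $b\in\cB_i$. We have $O_b=0$ unless $q_b=Q_{i+1}$ and the horizontal line through $y_b$ meets $q$. This event, denoted by $E_b$, satisfies
$$\bP(E_b\,|\,\cF_i)=M^{-(j-i)}\,\bP(q_b=Q_{i+1}\,|\,\cF_i).$$
On $E_b$, each crossing of $q_b$ takes a time $s_{i+1}/V_i$, of which a fraction $M^{-(j-i)}$ is spent in $q$. Each spine has at most two incomplete crossings. Since $K\ge16M^2$, we have $8M^2s_{i+1}/V_i\le u_{i+1}$, and (\ref{nspines}) gives
$$\frac{O_b}{u_j}\le\un_{E_b}\,\beta_i\,Z_b,\qquad\text{where}\quad Z_b=\frac{\ell(S_{i+1}\cap b)+u_{i+1}}{u_i}.$$
Given $\cF_i$, the variable $Z_b$ is independent of $E_b$.

Set $\eta_b=m_b/(u_iu_{i+1})$ and note that $\eta_b\ge u_{i+1}/u_i\ge1/(2M)$. Lemma \ref{count} gives $\bE[Z_b\,|\,\cF_i]\le(C_0+1)\eta_b$. Moreover $Z_b\le1+4M^2\Gamma_b/\sqrt{m_b}$, so (H4) gives $\bE[Z_b^2e^{xZ_b}\,|\,\cF_i]\le Ce^{Cx^2}$ for all $x\ge0$. We use the inequality $e^z-1\le z+z^2e^z$ for $z\ge0$, and $\beta_i^2\le2(j-i)$. If $\lambda>0$ is small enough, depending only on $\kappa$ and $M$, we obtain
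$$\bE\big[e^{\lambda\beta_iZ_b}-1\,\big|\,\cF_i\big]\le\lambda\beta_i(C_0+1)\eta_b+C\lambda^2\beta_i^2e^{C\lambda^2\beta_i^2}\le\lambda\,2^{j-i}(C_0+2)\,\eta_b .$$
Thus (\ref{chern}) applies with $X_b=\lambda O_b/u_j$ and
$$Y_b=\lambda\,(C_0+2)\,(2/M)^{j-i}\,\eta_b\;\bP(q_b=Q_{i+1}\,|\,\cF_i).$$
On $G(Q)$, the identity (\ref{plan}) holds for the subsquares of $Q_i$. Therefore
$$\sum_{b\in\cB_i}\eta_b\,\bP(q_b=Q_{i+1}\,|\,\cF_i)\le\frac{s_{i+1}^2}{u_iu_{i+1}}\le\frac{L_j}M .$$
Since $\sum_{i<j}(2/M)^{j-i}\le4/M$, we get $\sum_{i,b}Y_b\le4\lambda(C_0+2)L_j/M^2$ on $G(Q)$. We take $x=\lambda L_j/M^2$ in (\ref{chern}). On $G(Q)$, outside an event of probability at most $e^{-cL_j}$, this gives
\begin{equation}\label{part1}
\sum_{i,b}O_b\le(4C_0+9)\,U .
\end{equation}

\noi{\bf The approaches.} Let $E'_b$ be the event that the segment $[z_b,y_b]$ meets $q$. For $b\in\cB_i$, the approach spends a time at most $2s_{j+1}/V_i$ in $q$. By (\ref{nspines}),
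\begin{equation}\label{AN}
\sum_{i,b}A_b\le\frac{8Mu_j}K\,\Xi,\qquad\text{where}\quad\Xi=\sum_{i<j}\sum_{b\in\cB_i}\beta_i\un_{E'_b}.
\end{equation}
The event $E'_b$ is unlikely unless $z_b$ is close to $q$. To make this precise, let $\widehat Q_l$ be the $3\times3$ block of squares of $\cD_l$ centred at $Q_l$, and set
$$\varphi_i(z)=\sum_{l=i}^{j-1}M^{-(j-1-l)}\,\un_{\{z\in\widehat Q_l\}}.$$
We claim that $\bP(E'_b\,|\,\cF_i)\le C\varphi_i(z_b)$. If $z_b\notin\widehat Q_i$, then $E'_b$ is impossible. If $z_b\in\widehat Q_{j-1}$, then $\varphi_i(z_b)\ge1$. In the remaining case, $z_b\in\widehat Q_l\backslash\widehat Q_{l+1}$ for some $i\le l\le j-2$, so $z_b$ is at distance at least $s_{l+1}$ from $q$. Then $E'_b$ forces $y_b$ into a sector with apex $z_b$, radius $3s_i$ and angle at most $Cs_{j+1}/s_{l+1}$. By (\ref{dens}), the density of $y_b$ is at most $2/s_i^2$, and the claim follows.

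Since $e^{\beta_i}\le3\cdot2^{j-i}$, we get $\bE[\exp(\beta_i\un_{E'_b})\,|\,\cF_i]\le\exp h_i(z_b)$, where
$$h_i=\log\big(1+C\,2^{j-i}\varphi_i\big).$$
By (\ref{chern}), outside an event of probability at most $e^{-L_j}$,
\begin{equation}\label{N1}
\Xi\le L_j+\sum_{i<j}\sum_{b\in\cB_i}h_i(z_b).
\end{equation}

The points $z_b$ lie on the images of earlier spines. We therefore bound the last sum, for all levels at once, by Lemma \ref{expo} (i) applied to the shoots of mass larger than $w_{j-1}$. If the point of $I_a$ at distance $t$ from $\rho_a$ is sent to $z$, we take
$$g_a(t,y)=\sum_{i<j}\un_{\{w_{i+1}<y\le w_i<m_a\}}\,h_i(z).$$
At most one term is non-zero, and $\Sigma$ is exactly the double sum in (\ref{N1}). Recall that $\Pi((w_{i+1},1])\le\kappa/u_{i+1}$. Outside an event of probability at most $e^{-L_j}$, we thus have
\begin{equation}\label{N2}
\sum_{i<j}\sum_{b\in\cB_i}h_i(z_b)\le L_j+C\sum_{i<j}\frac{2^{j-i}}{u_{i+1}}\int\varphi_i\,d\ell_i .
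\end{equation}
On $G(Q)$, for $i\le l<j$, the bound (\ref{good}) gives $\ell_i(\widehat Q_l)\le\ell_l(\widehat Q_l)\le9\Lambda s_l\sqrt{L_l}$. Therefore
$$\frac1{u_{i+1}}\int\varphi_i\,d\ell_i\le\frac{9\Lambda\,(j-i)\,s_{j-1}\sqrt{L_j}}{u_{i+1}}\le C\,(j-i)\,M^{-(j-i)}L_j .$$
Together with (\ref{N1}) and (\ref{N2}), this yields $\Xi\le CL_j$. Since $C$ does not depend on $K$, (\ref{AN}) shows that for $K$ large enough,
\begin{equation}\label{part2}
\sum_{i,b}A_b\le U
\end{equation}
on $G(Q)$, outside an event of probability at most $2e^{-L_j}$.

The right-hand sides of (\ref{part0}), (\ref{part1}) and (\ref{part2}) add up to $\Lambda U$, and the lemma follows from (\ref{split}). \cqfd

\subsection{Tail of the idle mass.}

\begin{lemma}\label{idle}
For every subsquare $q$ of $Q$,
$$\bP\big(\ell_j(q)\le\Lambda|q|/u_j\ \text{ and }\ \pi_j(q)>|q|/2\big)\le e^{-L_j/4}.$$
\end{lemma}
\noi{\bf Proof:} let $D=S_j\cap F_j^{-1}(q)$, so that $\ell(D)=\ell_j(q)$. Then $\pi_j(q)$ is $\delta\ell(D)$ plus the total mass of the buds of mass at most $w_{j+1}$ rooted on $D$. We apply Lemma \ref{expo} (ii) with $w=w_{j+1}$ and $x=L_{j+1}/4$, so that $xw=|q|/4$. Outside an event of probability at most $e^{-L_j/4}$,
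$$\pi_j(q)\le(2\kappa+1)\,u_{j+1}\,\ell_j(q)+|q|/4 .$$
If $\ell_j(q)\le\Lambda|q|/u_j$, the first term is at most $(2\kappa+1)\Lambda|q|/M\le|q|/4$, by the choice of $M$. \cqfd

We fix $K$ large enough for Lemmas \ref{flow} and \ref{length}. Proposition \ref{key} then follows from the three lemmas by summing over the $M^2$ subsquares of $Q$.

\section{Proofs.}\label{proofs}

\subsection{Proof of Theorem \ref{main}.}\label{mainproof}

{\bf Upper bound.} We start with two deterministic remarks. First, if $\Omega_0$ holds and there is no defect at levels $0,\ldots,k$, then by induction all the squares of these levels are good. Second,
\begin{equation}\label{coupling}
\begin{array}{c}\text{if all the squares of $\cD_k$ are balanced, then $\nu_k$ and Lebesgue measure}\\ \text{on $[0,1]^2$ have a coupling supported on pairs at distance at most $3s_k$.}\end{array}
\end{equation}
Indeed, send the mass $\max(J_k(Q,Q'),0)$ from each square $Q$ to each neighbour $Q'$. By (\ref{bal1}), the mass that stays in $Q$ is $|Q|-\sum_{Q'\sim Q}\max(J_k(Q',Q),0)\ge0$. Each square thus ends up with a mass equal to its area, which we spread uniformly over it.

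We apply the construction to the Brownian tree, for which $\delta=0$. Choose $A\ge2$ such that $M^2e^{-c_*A}\le1/2$, and take $L_k=L_0+Ak$ with $L_0\ge A$. Then (\ref{Lk}) holds. By Proposition \ref{key}, the probability that there is a defect is at most
$$\sum_{k\ge0}M^{2k}\,C_*e^{-c_*L_k}\le2C_*e^{-c_*L_0}.$$
By (\ref{init}), $\bP(\Omega_0)\to1$ as $L_0\to\infty$. Hence, with probability tending to $1$ as $L_0\to\infty$, all the squares of all levels are good.

On this event, (\ref{coupling}) shows that $\nu_k$ converges weakly to Lebesgue measure. Since $F_k\to F$ uniformly, $F$ sends $\mm$ to Lebesgue measure. For $r\in(0,1)$, the smallest $k$ such that $s_k\le r$ is at most $1+\log1/r$. So (\ref{modulus}) gives
$$\limsup_{r\to0}\frac{\omega_F(r)}{r\sqrt{\log1/r}}\le K\sqrt A .$$
This bound does not depend on $L_0$. Letting $L_0\to\infty$ along the integers, we see that for almost every tree, some value of $L_0$ and some outcome of the auxiliary draws produce the required map.

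\medskip

\noi{\bf Lower bound.} The image of $B(\sigma,r)$ lies in a disc of radius $\omega_F(r)$. If $F$ sends $\mm$ to Lebesgue measure, then $\mm(B(\sigma,r))\le\pi\,\omega_F(r)^2$ for every $\sigma\in\cT$. We conclude by the lower bound in (\ref{thick}). \cqfd

\subsection{Proof of Theorem \ref{onto}.}

{\bf Upper bound.} We now take $L_k=L_0+A\log(1+k)$, with $A=2/c_*$ and $L_0\ge\max(A,2)$. Again (\ref{Lk}) holds, and (\ref{modulus}) gives $\omega_F(r)=O(r\sqrt{\log\log1/r})$ as $r\to0$.

Defects may now occur, but their effect is local. Let $Z$ be the union, over all levels $k$ and all defects $Q^*\in\cD_k$, of the $7\times7$ block of squares of $\cD_k$ centred at $Q^*$. We claim that on $\Omega_0$, every square that is not good is contained in $Z$. Indeed, if $Q\in\cD_j$ is neither good nor a defect, then there is a square $Q'\in\cD_i$, with $i<j$, that is not good and whose $5\times5$ block contains $Q$. Every point of $Q$ is then within distance $2s_i$ of $Q'$ in the supremum norm. We iterate until we reach a defect $Q^*$, say of level $k$. The distances add up to at most $2\sum_{l\ge k}s_l<3s_k$, which proves the claim.

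By Proposition \ref{key},
$$\bE\,|Z|\le49\,C_*e^{-c_*L_0}\sum_{k\ge0}(1+k)^{-2}.$$
So, with probability tending to $1$ as $L_0\to\infty$, the event $\Omega_0$ holds and $|Z|\le1/2$. On this event, let $z\in[0,1)^2\backslash Z$. For every $k$, the square $Q\in\cD_k$ that contains $z$ is good, so $\nu_k(Q)>0$ by (\ref{bal1}). Thus $z$ is within distance $2s_k$ of $F_k(\cT)$, and within distance $6s_k$ of the compact set $F(\cT)$. It follows that $z\in F(\cT)$, and so $|F(\cT)|\ge1/2$.

By a theorem of Preiss (see Alberti, Cs\"ornyei and Preiss \cite{ACP}), every compact planar set of positive area has a Lipschitz map onto $[0,1]^2$. We compose $F$ with such a map, and we let $L_0\to\infty$ as before.

\medskip

\noi{\bf Lower bound.} The covering argument is of the kind used in \cite{DLG06}; here the estimate (\ref{thin}) on small balls disposes of the exceptional points. We prove that $\bN$-a.e., for every continuous $F:\cT\to\bR^2$,
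\begin{equation}\label{area}
|F(\cT)|\le72\pi^3\,\zeta\,\liminf_{r\to0}\frac{\omega_F(r)^2}{r^2\log\log1/r}.
\end{equation}
This statement is invariant under Brownian scaling, so it then holds for the normalised tree. In \cite{DW}, (\ref{thin}) is also proved $\bN$-a.e. We argue on a tree for which (\ref{thin}) and Lemma \ref{En} hold.

We may assume that the liminf in (\ref{area}) is finite, and we let $\vartheta$ be a larger number. There are arbitrarily small $r$ such that $\omega_F(r)^2\le\vartheta r^2\log n$, where $n$ is defined by $r_{2n+2}<r\le r_{2n}$. Fix such an $r$. Since $\cT$ is geodesic, $\omega_F(x)\le2(x/r)\omega_F(r)$ for $x\ge r$. Hence
\begin{equation}\label{ballimage}
\big|F(B(\sigma,x))\big|\le4\pi\vartheta\,x^2\log n,\qquad\sigma\in\cT,\quad x\ge r .
\end{equation}
We cover $\cT$ by three sets. The first is $B(\rho,2r_n)$. By (\ref{ballimage}), the area of its image tends to $0$ with $r$.

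The second is the $r$-neighbourhood of $E_n^*:=\cT\backslash(E_n\cup B(\rho,r_n))$. Each point of $E_n^*$ is the centre of a ball with a radius $x\in\{r_n,\ldots,r_{2n}\}$ and with mass larger than $x^2\log n/(2\pi^2)$. Selecting among these balls greedily, by decreasing radius, we find disjoint balls $B(\sigma_i,x_i)$ such that the balls $B(\sigma_i,3x_i)$ cover the $r$-neighbourhood of $E_n^*$. By (\ref{ballimage}), the image of this neighbourhood has area at most
$$36\pi\vartheta\sum_ix_i^2\log n\le72\pi^3\vartheta\sum_i\mm\big(B(\sigma_i,x_i)\big)\le72\pi^3\vartheta\,\zeta .$$

The third set consists of the remaining points $\sigma$. They satisfy $B(\sigma,r)\subset E_n$. Take a maximal $2r$-separated family of such points. The balls of radius $r$ around them are disjoint, and by (\ref{thin}) each has mass at least $c\,r^2/n$. By Lemma \ref{En}, the family has at most $1/(c\,nr^2)$ members. The balls of radius $2r$ around them cover the third set, whose image therefore has area at most $16\pi\vartheta\log n/(c\,n)$. This tends to $0$ with $r$, and (\ref{area}) follows. \cqfd

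\subsection{Proof of Theorem \ref{grid}.}

We set $n=N^2$. Below, ``with high probability'' means with probability tending to $1$ as $n\to\infty$, and $c,C$ denote positive constants that do not depend on $n$.

\medskip

\noi{\bf Upper bound.} We apply the construction to $\cT_n$, for which $\delta=1/N$, with the constant sequence $L_k=L=(2/c_*)\log n$. Let $k$ be the largest integer such that $u_{k+1}\ge1/N$; it exists for large $n$. Then $1/N\le s_k\le M^2\sqrt L/N$. There are at most $2n$ squares at levels $0,\ldots,k$, and each is a defect with probability at most $C_*n^{-2}$. By (\ref{init}) and the first remark of Section \ref{mainproof}, with high probability all the squares of $\cD_k$ are good.

We argue on this event. For a vertex $v$ of $T_n$, let $z(v)$ be the image under $F_k$ of the midpoint of its segment. Since $F_k$ is $K\sqrt L$-Lipschitz, the image of the segment of $v$ stays within distance $K\sqrt L/N$ of $z(v)$, and $|z(v)-z(v')|\le2K\sqrt L/N$ when $v$ and $v'$ are adjacent. By (\ref{coupling}), a uniform vertex $v$ and a uniform point $x$ of $\{1,\ldots,N\}^2$ can be coupled so that
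\begin{equation}\label{close}
|Nz(v)-x|\le K\sqrt L+3Ns_k+2\le C\sqrt{\log N}.
\end{equation}
Multiplied by $n$, this coupling is a doubly stochastic matrix. By Birkhoff's theorem, its support contains a permutation. This is a bijection $v\mapsto x$ that satisfies (\ref{close}), and its dilation is $O(\sqrt{\log N})$.

\medskip

\noi{\bf Lower bound.} We use the description of the finite subtrees of the Brownian tree given by Aldous \cite{Al3} and Le Gall \cite{LG}. Sample $n+1$ independent points of $\cT$ with law $\mm$. With the root, they span a planted plane binary tree with $2n+1$ edges, whose $n$ branching points form a copy of $T_n$. The edge lengths can be written as $R_n\,e_i/(e_1+\cdots+e_{2n+1})$, where the $e_i$ are independent standard exponential variables, independent of the shape, and $R_n/\sqrt n$ converges in probability to a positive constant.

There are at most $(2n+2)^2$ paths in this tree. By a Chernoff bound, with high probability every path with $p\ge(\log n)^2$ edges has length at least $c\,p/\sqrt n$.

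Take $r=n^{-1/4}$. By (\ref{thick}), with high probability some ball of radius $r$ in $\cT$ has mass at least $c\,n^{-1/2}\log n$. We choose it before sampling, so that with high probability it contains at least $c\sqrt n\log n$ sampled points. Any two of them are joined by a path with at most $Cn^{1/4}$ edges. Their parents thus form a set of at least $\frac c2\sqrt n\log n$ vertices of $T_n$, with diameter at most $Cn^{1/4}$. An injection into $\bZ^2$ with dilation $\Delta\ge1$ sends this set into a disc of radius $C\Delta n^{1/4}$, which contains $O(\Delta^2\sqrt n)$ lattice points. Hence $\Delta^2$ is at least a constant times $\log n$. \cqfd

\subsection{Proof of Proposition \ref{stable}.}

Here $(\cT,d,\rho,\mm)$ is the normalised $\gamma$-stable tree, with $\gamma\in(1,2)$. By Section 4 of \cite{DLG05}, the image of $\mm$ under $\sigma\mapsto d(\rho,\sigma)$ has a density, the total local time at each level, which is c\`adl\`ag and has compact support. This density is therefore bounded. It follows that $\sigma\mapsto\mm(B(\rho,d(\rho,\sigma)))$ is Lipschitz and sends $\mm$ to Lebesgue measure on $[0,1]$. We compose it with the Peano curve from $[0,1]$ onto $[0,1]^p$, which is $1/p$-H\"older and preserves Lebesgue measure.

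Conversely, Miermont \cite{Mi} proved that at each branching point $\sigma$, the mass of the descendants of $\sigma$ within distance $r$, divided by $r$, has a positive limit as $r\to0$. If $F$ sends $\mm$ to Lebesgue measure, then $\mm(B(\sigma,r))\le(2\omega_F(r))^p$, which gives the lower bound. \cqfd

\end{document}
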